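\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bK}{\mathbb K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bF}{\mathbf F}
\newcommand{\bR}{\mathbf R}
\newcommand{\bphi}{\boldsymbol\varphi}
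\newcommand{\vr}{\varrho}
\newcommand{\vb}{\bar\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Compressible fluids and undamped plates with slip]
{Compressible fluids and undamped plates with slip: weak solutions for
$\gamma>3/2$ and the unconditional incompressible inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a barotropic viscous fluid in three dimensions that slips along an
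elastic plate or shell forming its boundary. We construct weak solutions for every
adiabatic exponent $\gamma>\frac32$, in flat and curved geometry, with or without
structural damping. We then show that, for well-prepared data, these solutions
converge to a smooth solution of the Euler--plate system, as long as the latter
exists, when the Mach number $\eps$ and the viscosity $\nu$ tend to zero. No
additional bound on the displacement is assumed. The relative energy is at most a
constant times its initial value plus $\eps^2+\nu^{3/2}$, and both exponents are
optimal. Liu, Mitra and Ne\v{c}asov\'a had obtained existence without damping for
flat geometry and $\gamma>\frac{12}{7}$, and convergence at the rate $\eps+\nu$ for
damped flat plates under a regularity hypothesis on the weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a three-dimensional compressible fluid bounded by a
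two-dimensional elastic structure. The energy controls the displacement only in
$H^2$, so the fluid domain need not be Lipschitz. Our aim is to show that, for both
the existence theory and the incompressible inviscid limit, this difficulty can be
overcome without damping or further assumptions on the solution.

\subsection{Model description}
Let $\Gamma=\mathbb T^2$. As in \cite{LMN}, there are two reference geometries.
\begin{itemize}
\item[(G1)] $\Omega\subset\cM:=\R^3$ is a bounded domain whose boundary is
parametrized by a smooth embedding $\Phi:\Gamma\to\R^3$, with outer unit normal
$\bn$. We fix a bounded open interval $I\ni0$ such that
$X(y,s)=\Phi(y)+s\bn(y)$ is a diffeomorphism of $\Gamma\times I$ onto a collar
$\cN$ of $\partial\Omega$. We put $\Gamma_0=\emptyset$.
\item[(G2)] $\Omega=\Gamma\times(0,1)\subset\cM:=\Gamma\times[0,\infty)$, with rigid
bottom $\Gamma_0=\Gamma\times\{0\}$. Here $\bn=\be_3$, $I=(-1,\infty)$,
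$X(y,s)=(y,1+s)$ and $\cN=X(\Gamma\times I)$.
\end{itemize}
A displacement $w:\Gamma\to I$ determines the interface and the fluid domain,
\[
\Gamma^w=\{X(y,w(y)):y\in\Gamma\},\qquad
\Omega^w=(\Omega\setminus\cN)\cup\{X(y,s):s<w(y)\}.
\]
We write $f|_w(y)=f(X(y,w(y)))$. Let $\bn^w$ be the outer normal to $\Gamma^w$ whose
length is the area element, and let $Q^w=\{(t,x):0<t<T,\ x\in\Omega^{w(t)}\}$. The
density $\vr$, the velocity $\bu$ and the displacement $w$ solve
\begin{subequations}\label{eq:FSI}
\begin{align}
\pt\vr+\Div(\vr\bu)&=0&&\text{in }Q^w,\\
\pt(\vr\bu)+\Div(\vr\bu\otimes\bu)+\nabla p_\eps(\vr)&=\nu\Div\bS(\nabla\bu)
&&\text{in }Q^w,\\
\pt^2w+\Delta^2w-\nu_s\Delta\pt w
&=-\big((\nu\bS(\nabla\bu)-p_\eps(\vr)\mathbb I)|_w\,\bn^w\big)\cdot\bn
&&\text{on }\Gamma,\\
(\bu-\pt w\,\bn)\cdot\mathbf N=0,\qquad
&\big(\bS(\nabla\bu)\mathbf N+\alpha(\bu-\pt w\,\bn)\big)_{\rm tan}=0
&&\text{on }\Gamma^w,\\
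\bu\cdot\mathbf N=0,\qquad
&\big(\bS(\nabla\bu)\mathbf N+\alpha_0\bu\big)_{\rm tan}=0&&\text{on }\Gamma_0,
\end{align}
\end{subequations}
with $(\vr,\vr\bu,w,\pt w)(0)=(\vr_0,\bmm_0,w_0,w_1)$. Here $\mathbf N$ is the outer
unit normal,
\[
p_\eps(\vr)=\frac{\vr^\gamma-\vb^\gamma}{\eps^2},\qquad
\bS(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^\top)+\lambda\Div\bu\,\mathbb I,
\]
and the constants satisfy $\gamma>1$, $\mu>0$, $\lambda+\frac23\mu\ge0$ and
$\alpha,\alpha_0,\nu_s,\vb\ge0$. The Mach number is $\eps>0$ and the Reynolds number
is $1/\nu$. The unscaled model of \cite{LMN} is the case $\eps=\nu=1$, $\vb=0$.

\subsection{Literature review}
In a fixed domain, weak solutions of the barotropic Navier--Stokes system were
constructed by Lions \cite{Lions}, and for all $\gamma>\frac32$ by
Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Breit--Schwarzacher \cite{BS} treated
an elastic shell with the no-slip condition, building on the incompressible theory
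of Lengeler--R\r{u}\v{z}i\v{c}ka \cite{LR}. They need $\gamma>\frac{12}7$ to rule out
concentration of the pressure at the shell. For extensions see \cite{KMN,MMNRT},
and for weak--strong uniqueness see Trifunovi\'c \cite{Tri}.

The closest work is that of Liu--Mitra--Ne\v{c}asov\'a \cite{LMN}, who introduced
\eqref{eq:FSI}. Their existence theorem covers $\nu_s>0$, $\gamma>\frac32$, and, in
geometry (G2), $\nu_s=0$, $\gamma>\frac{12}7$. They leave the undamped curved case
open. They also obtain the incompressible inviscid limit, at the rate $\eps+\nu$ for
the relative energy, in geometry (G2) with $\nu_s>0$, provided that the weak
solutions satisfy
\begin{equation}\label{eq:extra}
\nabla w\in L^2(0,T;W^{1,\mathfrak p}(\Gamma))\cap W^{1,2}(0,T;L^{\mathfrak p}(\Gamma)),
\qquad \mathfrak p>\max\Big\{4,\frac{2\gamma}{\gamma-1}\Big\},
\end{equation}
with bounds independent of $\eps$ and $\nu$. Such bounds are not known to hold. The
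limit system was solved locally in time by Kukavica--Tuffaha \cite{KT}.

More recently, weak solutions with slip were constructed for incompressible fluids,
by M\^indril\u{a}--Roy \cite{MR} for undamped shells and by
\v{C}e\v{s}\'ik--Kampschulte--Schwarzacher \cite{CKS} for bulk solids. Strong
solutions of the compressible problem with slip and damping are studied in
\cite{BDN}. Incompressible inviscid limits for a rigid body in a compressible fluid
are proved in \cite{BNR,Rigid}. We know of no result that removes \eqref{eq:extra},
or that reaches $\gamma>\frac32$ without damping.

\subsection{Main results}
The first result gives existence in the range of exponents of \cite{FNP}.

\begin{theorem}[Weak solutions, proved in Section \ref{sec:weak}]\label{thm:weak}
Consider either geometry, let $\nu_s\ge0$ and $\gamma>\frac32$, and let the data
satisfy \eqref{eq:data}. There are $T_*\in(0,\infty]$ and a triple $(\vr,\bu,w)$ that
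is a weak solution of \eqref{eq:FSI} on $[0,T]$, in the sense of Definition
\ref{def:weak}, for every $T<T_*$. If $T_*<\infty$, then
$\dist(w(t,\Gamma),\partial I)\to0$ as $t\to T_*$.
\end{theorem}

The second result is stated in full in Theorem \ref{thm:full} and Proposition
\ref{prop:sharp}.

\begin{theorem}[Incompressible inviscid limit]\label{thm:limit}
Consider either geometry, let $\nu_s\ge0$, $\gamma>\frac32$, $\vb>0$, and let a $C^4$
solution of the Euler--plate system be given on $[0,T]$. Let $\cE$ be the relative
energy of any weak solution from Theorem \ref{thm:weak} with respect to it. If
$\cE(0)$, $\eps$ and $\nu$ are small, then $T_*>T$ and
\[
\sup_{0\le t\le T}\cE(t)\le C\big(\cE(0)+\eps^2+\nu^{3/2}\big).
\]
Neither exponent can be increased.
\end{theorem}

\begin{remark}[The weak formulation]
The definition in \cite{LMN} uses pairs $(\bphi,\psi)$ of smooth test functions
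linked by the kinematic constraint. For rough $w$, a smooth $\bphi$ with a
tangential component generally forces $\psi$ to be rough, so these pairs need not
detect the slip law. The limit passage in \cite{LMN} itself uses non-smooth test
functions. Definition \ref{def:weak} admits every smooth $\bphi$. It implies the
identity for smooth pairs (Proposition \ref{prop:consistent}), so Theorem
\ref{thm:weak} gives solutions in a stronger sense. We do not claim the converse
implication.
\end{remark}

\begin{remark}[Scope]
We take $\Phi$ smooth and ask for more derivatives of the limit solution than
\cite{LMN} does. In geometry (G2) such solutions come from \cite{KT}, which covers
$0\le\nu_s\le1$ and initial velocities in $H^r$ for any $r\ge3$. In geometry (G1)
their existence is a hypothesis. We do not treat ill-prepared data or the limit
$\eps\to0$ at fixed $\nu$.
\end{remark}

\subsection{Technical discussion}
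The restriction $\gamma>\frac{12}7$ comes from the product $\vr\bu\,\pt w$, which
appears when the pressure near the interface is estimated with a function of $s-w$,
as in \cite{Kuk,BS}. The trace theorem gives $\pt w\in L^p$ only for $p<4$. At
distance $1/N$ from the interface we replace $w$ by its Fourier truncation $w_N$.
In a layer of that width $\pt w_N$ is small in $L^p$ for every $p<6$, and this gives
$\gamma>\frac32$. The same test functions yield a gain of regularity for $w$ of the
kind discovered by Muha--Schwarzacher \cite{MS}; see also \cite{Tri,MR}. The
approximation scheme is the penalization of \cite{FKNNS}, used for elastic
boundaries in \cite{MMNRT,KMN,LMN}.

For the limit we use the relative energy method \cite{FJN}. In \cite{LMN} the Euler
velocity is moved to $\Omega^w$ by a Piola transform, whose derivatives contain
$\nabla^2w$ and $\nabla\pt w$. This is the reason for \eqref{eq:extra} and for the
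damping. We compare the velocities at the same point in space instead, as
Fischer--Hensel \cite{FH} do for two-phase flows. The test function for the plate
then has the form $A-B\cdot\nabla w$. It is only in $H^1$, but the terms of highest
order can be integrated by parts.

A cubic term of size $|\nabla w||\nabla^2w|^2$ remains if $B$ depends on $w$. We
remove it by making the tangential components of the Euler velocity constant across
a layer of width $h$. This costs $O(h^{5/2})$ in the relative energy, which is small
enough to keep the interface inside the layer. The exponent $\frac32$ corresponds to
the boundary layer of amplitude and width $\sqrt\nu$ described by Iftimie--Sueur
\cite{IS} in a fixed domain.

\subsection{Outline}
Section \ref{sec:prelim} collects geometric formulas and inequalities on rough
domains. Section \ref{sec:weak} defines and constructs weak solutions. Section
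\ref{sec:limit} proves the singular limit and its optimality. Appendix
\ref{app:korn} contains the proof of a Korn inequality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric setting}
In $\cN$ we use the coordinates $(y,s)$ and put $J=|\det\nabla X|$. A vector field
is decomposed as
$\bphi=\varphi^1\partial_1X+\varphi^2\partial_2X+\varphi^3\bn$, and
$\varphi'=(\varphi^1,\varphi^2)$. Then
\begin{equation}\label{eq:div}
\Div\bphi=J^{-1}\big(\Div_y(J\varphi')+\partial_s(J\varphi^3)\big).
\end{equation}
The trace on $\Gamma^w$ splits as $\bphi|_w=(\Lambda_w\bphi)\bn+T_w\bphi$, where
\[
\Lambda_w\bphi=\varphi^3|_w-\varphi'|_w\cdot\nabla w,\qquad
T_w\bphi=\sum_{j=1}^2\varphi^j|_w\,\partial_j\big(X(y,w(y))\big).
\]
The vector $T_w\bphi$ is tangent to $\Gamma^w$, and $\bn\cdot\bn^w=J|_w$. In both
geometries the kinematic condition is therefore $\Lambda_w\bu=\pt w$, and the slip
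velocity is $T_w\bu$. For $f,\bphi$ of class $C^1$, with $\bphi$ tangent to
$\Gamma_0$,
\begin{equation}\label{eq:gauss}
\int_{\Omega^w}\Div\bphi=\int_\Gamma J|_w\,\Lambda_w\bphi,\qquad
\frac{d}{dt}\int_{\Omega^w}f=\int_{\Omega^w}\pt f+\int_\Gamma(Jf)|_w\,\pt w .
\end{equation}
The friction and viscous forms are
\[
\ff_w(\bu,\bphi)=\alpha\int_\Gamma T_w\bu\cdot T_w\bphi\,|\bn^w|
+\alpha_0\int_{\Gamma_0}\bu\cdot\bphi,\qquad
\fa_w(\bu,\bphi)=\int_{\Omega^w}\bS(\nabla\bu):\nabla\bphi+\ff_w(\bu,\bphi).
\]

\subsection{Function spaces and auxiliary results}
We abbreviate $L^p(0,T;Y)$ to $L^pY$, write $C_wY$ for the weakly continuous
functions, and write $\|\cdot\|$ for the norm of $L^2(\Gamma)$. Let $w_N$ be the
projection of $w$ onto the frequencies $|k|\le N$. For $N\ge2$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:fourier}
N\|w-w_N\|_{L^\infty}+\|\nabla(w_{2N}-w_N)\|_{L^\infty}
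+(\log N)^{-1/2}\|\nabla w_N\|_{L^\infty}\le C\|\Delta w\|.
\end{equation}
In the next two lemmas $w$ takes values in a compact interval $K\subset I$ and
$\|w\|_{H^2}\le M$. The constants depend only on $K$, $M$, the geometry and the
exponents. The first lemma is standard, cf.\ \cite{LR}.

\begin{lemma}\label{lem:trace}
Let $\tilde q<2$, $p<6$ and $\sigma<\frac12$. If $q<2$ is close enough to $2$, every
$\bz\in W^{1,q}(\Omega^w)$ has an extension to $\cM$, supported in a fixed compact
set, with
\[
\|\bz\|_{W^{1,\tilde q}(\cM)}+\|\bz\|_{L^p(\cM)}+\|\bz|_w\|_{H^\sigma(\Gamma)}
+\|\Lambda_w\bz\|_{H^\sigma(\Gamma)}\le C\|\bz\|_{W^{1,q}(\Omega^w)}.
\]
\end{lemma}

\begin{proof}
Since $\nabla w$ lies in every $L^p$ with $p<\infty$, the shear
$(y,s)\mapsto(y,s+w(y))$ and its inverse preserve $W^{1,q}$ up to an arbitrarily
small loss in $q$. Flatten $\Gamma^w$, reflect, cut off and shear back. The trace
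belongs to $W^{1-1/q,q}\subset H^{2-3/q}$, up to the same loss. Finally,
multiplication by $\nabla w\in H^1(\Gamma)$ maps $H^{\sigma'}$ to $H^\sigma$ for
$0\le\sigma<\sigma'<1$.
\end{proof}

Integration in $s$ also gives, for two such displacements,
\begin{equation}\label{eq:twotraces}
\|\bz|_w-\bz|_{\tilde w}\|_{L^q(\Gamma)}
\le C\|w-\tilde w\|_{L^\infty}^{1-1/q}\|\bz\|_{W^{1,q}(\cM)}.
\end{equation}
Put $\bD\bz=\frac12(\nabla\bz+\nabla\bz^\top)-\frac13\Div\bz\,\mathbb I$. Then
$|\bD\bz|^2+|\bS(\nabla\bz)|^2\le C\,\bS(\nabla\bz):\nabla\bz$.

\begin{lemma}[Korn inequality]\label{lem:korn}
Let $\varsigma\ge0$ satisfy $\int_{\Omega^w}\varsigma\ge1/M$ and
$\|\varsigma\|_{L^{3/2}(\Omega^w)}\le M$. For every $q<2$,
\[
\|\bz\|_{W^{1,q}(\Omega^w)}\le
C\Big(\|\bD\bz\|_{L^2(\Omega^w)}+\int_{\Omega^w}\varsigma|\bz|\Big).
\]
If also $\|\nabla w\|_{L^\infty}\le M$, one may take $q=2$.
\end{lemma}

The proof is given in Appendix \ref{app:korn}.

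\section{Existence of Weak Solutions}\label{sec:weak}

The initial data are assumed to satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
w_0\in H^2(\Gamma),\quad w_0(\Gamma)\subset I,\quad w_1\in L^2(\Gamma),\\
0\le\vr_0\in L^\gamma(\Omega^{w_0}),\quad\vr_0\not\equiv0,\quad
|\bmm_0|^2/\vr_0\in L^1(\Omega^{w_0}).
\end{gathered}
\end{equation}
As usual, $|\bmm|^2/\vr$ equals $0$ if $\vr=0=\bmm$ and $+\infty$ if
$\vr=0\ne\bmm$. The energy is
\[
E=\int_{\Omega^w}\Big(\frac{|\bmm|^2}{2\vr}+H_\eps(\vr)\Big)
+\frac12\|\pt w\|^2+\frac12\|\Delta w\|^2,\qquad
H_\eps(\vr)=\frac{\vr^\gamma-\vb^\gamma-\gamma\vb^{\gamma-1}(\vr-\vb)}{(\gamma-1)\eps^2}.
\]
Let $\cT$ be the set of fields $\bphi$ on $[0,T]\times\cM$ that are tangent to
$\Gamma_0$ and for which $\bphi,\pt\bphi,\nabla\bphi,\nabla^2\bphi$ are continuous.
The test function for the plate that matches $\bphi$ is
\[
\psi=\Lambda_w\bphi=A-B\cdot\nabla w,\qquad A=\varphi^3|_w,\quad B=\varphi'|_w .
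\]
For smooth $w$, integration by parts shows that
\begin{equation}\label{eq:classical}
\int_\Gamma\big(\pt w\,\pt\psi-\Delta w\,\Delta\psi-\nu_s\nabla\pt w\cdot\nabla\psi\big)
=\cP(w;A,B),
\end{equation}
where
\begin{align*}
\cP(w;A,B):={}&\int_\Gamma\Big(\pt w\,\pt A-\Delta w\,\Delta A
-\nu_s\nabla\pt w\cdot\nabla(A-B\cdot\nabla w)-\pt w\,\pt B\cdot\nabla w\Big)\\
&+\int_\Gamma\Big(\tfrac12\Div B\,\big(|\pt w|^2-|\Delta w|^2\big)
+\Delta w\,\big(\Delta B\cdot\nabla w+2\nabla B:\nabla^2w\big)\Big).
\end{align*}
Apart from the damping term, the integrand of $\cP$ is bounded by
\begin{equation}\label{eq:Pbound}
C(1+|\nabla w|)^4\big(1+|\pt w|+|\nabla^2w|\big)^2 .
\end{equation}

\begin{definition}\label{def:weak}
A triple $(\vr,\bu,w)$ is a \emph{weak solution} of \eqref{eq:FSI} on $[0,T]$ if the
following hold.
\begin{enumerate}
\item $w\in L^\infty H^2$ takes values in $I$, $\pt w\in C_wL^2$,
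$\nu_s\nabla\pt w\in L^2L^2$, and $\pt w,\nabla^2w\in L^2H^\sigma$ for some
$\sigma>0$. The functions $0\le\vr\in C_wL^\gamma$ and
$\bmm=\vr\bu\in C_wL^{2\gamma/(\gamma+1)}$ vanish outside $\Omega^w$, and
$\bu\in L^2W^{1,q}(\Omega^w)$ for all $q<2$. The initial values are attained.
\item $\Lambda_w\bu=\pt w$ on $\Gamma$, and $\bu\cdot\be_3=0$ on $\Gamma_0$.
\item For all $t$, all $f\in C^1([0,T]\times\cM)$, and for $b(\vr)=\vr$ or
$b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported,
\begin{equation}\label{eq:cont}
\Big[\int_{\Omega^w}b(\vr)f\Big]_0^t=\int_0^t\!\!\int_{\Omega^w}
b(\vr)(\pt f+\bu\cdot\nabla f)+\big(b(\vr)-\vr b'(\vr)\big)f\Div\bu .
\end{equation}
\item For all $t$ and all $\bphi\in\cT$,
\begin{equation}\label{eq:mom}
\begin{aligned}
\Big[\int_{\Omega^w}\bmm\cdot\bphi+\int_\Gamma\pt w\,\Lambda_w\bphi\Big]_0^t
={}&\int_0^t\!\!\int_{\Omega^w}\big(\bmm\cdot\pt\bphi+\vr\bu\otimes\bu:\nabla\bphi
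+p_\eps(\vr)\Div\bphi\big)\\
&+\int_0^t\big(\cP(w;A,B)-\nu\fa_w(\bu,\bphi)\big).
\end{aligned}
\end{equation}
\item For all $t$,
\begin{equation}\label{eq:energy}
E(t)+\int_0^t\big(\nu\fa_w(\bu,\bu)+\nu_s\|\nabla\pt w\|^2\big)\le E(0).
\end{equation}
\end{enumerate}
\end{definition}

The $H^\sigma$ regularity in (1) makes \eqref{eq:Pbound} integrable. It is proved
below for the solutions that we construct, and no bound for it is used in Section
\ref{sec:limit}.

\begin{proposition}\label{prop:consistent}
Let $w$ be as in Definition \ref{def:weak} and let $\bphi\in\cT$. If
$\psi=\Lambda_w\bphi$ is smooth, then \eqref{eq:classical} holds for a.e.\ $t$.
\end{proposition}

\begin{proof}
The function $B\cdot\nabla w=A-\psi$ lies in $L^\infty H^2\cap W^{1,\infty}L^2$. With
$B\cdot\nabla f:=\Div(Bf)-f\Div B$, we have in the sense of distributions
\begin{align*}
B\cdot\nabla\pt w&=\pt(B\cdot\nabla w)-\pt B\cdot\nabla w,\\
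B\cdot\nabla\Delta w&=\Delta(B\cdot\nabla w)-\Delta B\cdot\nabla w-2\nabla B:\nabla^2w .
\end{align*}
Fix $t$ outside a null set. For $f=\pt w$ and $f=\Delta w$ we have $f\in L^r$ for
some $r>2$ and $B\cdot\nabla f\in L^2$, while $B\in W^{1,p}$ for all $p<\infty$. By
the commutator lemma \cite[Lemma II.1]{DL}, the mollifications $f^\epsilon$ satisfy
$B\cdot\nabla f^\epsilon\to B\cdot\nabla f$ in $L^2$. Hence
$\int_\Gamma f\,B\cdot\nabla f=-\frac12\int_\Gamma f^2\Div B$, which gives
\eqref{eq:classical}.
\end{proof}

\subsection{Plan of the proof}
Throughout this section $\gamma>\frac32$. The values of $\eps$ and $\nu$ play no
role, and we set them equal to $1$. We solve a penalized problem with parameters
$\kappa,\delta$ in a fixed domain, and then let $\kappa\to0$ and $\delta\to0$ in this
order. Both limits are handled by Lemma \ref{lem:layer}, which contains the new
estimates. Away from the interface we use the known local theory.

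Since mass is conserved, $E$ may be replaced by the sum of nonnegative terms
\[
\hat E=\int_{\Omega^w}\Big(\frac{|\bmm|^2}{2\vr}+\frac{\vr^\gamma}{\gamma-1}\Big)
+\vb^\gamma|\Omega^w|+\frac12\|\pt w\|^2+\frac12\|\Delta w\|^2 .
\]
By Agmon's inequality, a bound for this energy implies
\begin{equation}\label{eq:holder}
\|w(t)-w(t')\|_{L^\infty}\le C\big(|t-t'|^{1/2}+|t-t'|\big).
\end{equation}
Let $d=\min\{1,\dist(w_0(\Gamma),\partial I)\}$. We work on $[0,T]$ with $T=cd^2$,
where $c$ depends only on an upper bound for $\hat E(0)$. All the approximate
displacements below then stay in one compact interval $K\subset I$.

\subsection{Extended problem with artificial pressure}
Let $D$ be a ball containing $\ol{\Omega\cup\cN}$ in case (G1), and let
$D=\Gamma\times(0,L)$ with $L>2+\max K$ in case (G2). Fix $\beta>\max\{4,\gamma\}$ and
put
\[
P_\delta(\vr)=\vr^\gamma+\delta\vr^\beta,\qquad
\omega_w=\one_{\Omega^w}+\delta\one_{D\setminus\Omega^w}.
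\]
Choose smooth data with $(w_{0,\delta},w_{1,\delta})\to(w_0,w_1)$ in $H^2\times L^2$,
with $\vr_{0,\delta}\ge0$ and $\bu_{0,\delta}$ compactly supported in
$\Omega^{w_{0,\delta}}$, and with
\[
\vr_{0,\delta}\to\vr_0\ \text{in }L^\gamma,\qquad
\sqrt{\vr_{0,\delta}}\,\bu_{0,\delta}\to\bmm_0/\sqrt{\vr_0}\ \text{in }L^2,\qquad
\delta\int_D\vr_{0,\delta}^\beta\to0 .
\]
Starting from $(\vr_{0,\delta}+\kappa,\bu_{0,\delta},w_{0,\delta},w_{1,\delta})$, we
solve
\begin{subequations}\label{eq:approx}
\begin{gather}
\pt\vr+\Div(\vr\bu)=\kappa\Delta\vr\ \text{ in }D,\qquad
\nabla\vr\cdot\mathbf N=\bu\cdot\mathbf N=0\ \text{ on }\partial D,\label{eq:ap1}\\
\frac{d}{dt}\int_D\vr\bu\cdot\bphi=\int_D\big(\bK:\nabla\bphi+P_\delta(\vr)\Div\bphi
-\bF\cdot\bphi\big)-\ff_w(\bu,\bphi)-\int_\Gamma g\,\Lambda_w\bphi,\label{eq:ap2}\\
\pt^2w+\Delta^2w-(\nu_s+\delta)\Delta\pt w=g-\vb^\gamma J|_w.\label{eq:ap3}
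\end{gather}
\end{subequations}
Here $\bphi\in C^1(\ol D)$ is any field tangent to $\partial D$, and
\[
\bK=\vr\bu\otimes\bu-\omega_w\bS(\nabla\bu),\qquad
\bF=\kappa(\nabla\vr\cdot\nabla)\bu,\qquad g=\kappa^{-1}(\Lambda_w\bu-\pt w).
\]
Let $E_\delta$ be defined like $\hat E$, with the fluid integral taken over $D$ and
with $\delta\vr^\beta/(\beta-1)$ added to its integrand. Let $\cP_\delta$ be $\cP$
with $\nu_s+\delta$ in place of $\nu_s$.

\begin{lemma}\label{lem:approx}
For small $\delta$ and $\kappa\le\kappa(\delta)$, problem \eqref{eq:approx} has a weak
solution on $[0,T]$, with $\bu\in L^2H^1(D)$, such that for all $t$
\begin{equation}\label{eq:apenergy}
E_\delta(t)+\int_0^t\Big(\int_D\omega_w\bS(\nabla\bu):\nabla\bu+\ff_w(\bu,\bu)
+(\nu_s+\delta)\|\nabla\pt w\|^2+\kappa\|g\|^2\Big)\le E_\delta(0).
\end{equation}
For all $t$ and all $\bphi\in\cT$ vanishing near $\partial D\setminus\Gamma_0$, it
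satisfies
\begin{equation}\label{eq:apmom}
\begin{aligned}
\Big[\int_D\bmm\cdot\bphi+\int_\Gamma\pt w\,\Lambda_w\bphi\Big]_0^t
={}&\int_0^t\!\!\int_D\big(\bmm\cdot\pt\bphi+\bK:\nabla\bphi+P_\delta(\vr)\Div\bphi
-\bF\cdot\bphi\big)\\
&+\int_0^t\Big(\cP_\delta(w;A,B)-\ff_w(\bu,\bphi)
-\vb^\gamma\!\int_\Gamma J|_w\Lambda_w\bphi\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We use the Faedo--Galerkin scheme of \cite{FNP}, in the version with slip of
\cite[Chapter 3]{FN}. The velocity $\bu_n$ lies in a finite-dimensional space of
smooth fields tangent to $\partial D$, the density $\vr_n$ solves \eqref{eq:ap1}, and
$w_n$ is a trigonometric polynomial solving the projection of \eqref{eq:ap3}. (In
this proof $n$ is the Galerkin index.) The terms containing $w_n$ are locally
Lipschitz functions of the finite-dimensional unknowns $(\bu_n,w_n,\pt w_n)$. The
usual contraction argument therefore gives a local solution. Testing with $\bu_n$ and
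$\pt w_n$ gives \eqref{eq:apenergy}, because the two coupling terms add up to
$-\kappa\|g_n\|^2$. By this bound and \eqref{eq:holder} the solution extends to
$[0,T]$.

Korn's inequality in $D$ bounds $\bu_n$ in $L^2H^1$. For fixed $\bphi$, the two
surface terms in \eqref{eq:ap2} are bounded in $L^2(0,T)$. Hence the compactness
argument of the cited works applies unchanged. Along a subsequence, $\vr_n\to\vr$ in
$L^\beta L^\beta\cap L^2H^1$, $\vr_n\bu_n\to\vr\bu$ in $C_wL^{2\gamma/(\gamma+1)}$, and
the convective terms converge weakly. Moreover, $w_n\to w$ in $C([0,T];H^s)$ for
$s<2$. Thus $\omega_{w_n}\to\omega_w$ a.e., and $\nabla w_n\to\nabla w$ in
$L^\infty L^p$ for all $p<\infty$. By Lemma \ref{lem:trace} and \eqref{eq:twotraces},
$\bu_n|_{w_n}\rightharpoonup\bu|_w$ in $L^2H^\sigma$ for $\sigma<\frac12$. The
remaining terms therefore converge too, and \eqref{eq:apenergy} follows by lower
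semicontinuity.

The right-hand side of \eqref{eq:ap3} is in $L^2L^2$, the damping is positive, and
the data are smooth. Testing the Fourier modes of \eqref{eq:ap3} with
$-\Delta\pt w$ and then with $\Delta^2w$ gives $w\in L^2H^4\cap H^1H^2\cap H^2L^2$.
We may therefore test \eqref{eq:ap3} with $\Lambda_w\bphi$ and use
\eqref{eq:classical}. When we add the time-dependent form of \eqref{eq:ap2}, the
terms with $g$ cancel and \eqref{eq:apmom} results.
\end{proof}

\subsection{Uniform estimates}
We consider two families of approximate solutions.
\begin{itemize}
\item[(A)] The solutions of Lemma \ref{lem:approx}, with $\delta$ fixed and
$\kappa\to0$.
\item[(B)] The limits of (A), with $\delta\to0$. These satisfy \eqref{eq:apenergy}
and \eqref{eq:apmom} with $\kappa=0$ and $\bF=0$, the renormalized continuity
equation, $\Lambda_w\bu=\pt w$, $\pt w\in C_wL^2$, and $\vr=0$ outside $\Omega^w$.
\end{itemize}
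The properties listed in (B) are proved in Section \ref{sec:passage}, using only the
estimates for (A). Constants are uniform along the family under consideration, and
may depend on $\delta$ in case (A).

In case (A), $\bu$ is bounded in $L^2H^1(D)$ and $\pt w$ in $L^2H^1(\Gamma)$. Testing
\eqref{eq:ap1} with $\vr$ bounds $\sqrt\kappa\nabla\vr$ in $L^2L^2$. In case (B),
Lemma \ref{lem:korn} with $\varsigma=\vr$ bounds $\bu$ in $L^2W^{1,q}(\Omega^w)$ for
$q<2$. Lemma \ref{lem:trace} then bounds $\bu$ in $L^2L^p(\Omega^w)$ for $p<6$, and
$\pt w=\Lambda_w\bu$ in $L^2H^\sigma$ for $\sigma<\frac12$. In both cases
$\omega_w\bS(\nabla\bu)$ is bounded in $L^2L^2(D)$. Since
$\frac1\gamma+\frac16<\frac56$ and $\frac1\gamma+\frac13<1$, there are
$q_1\in(\frac65,\frac43)$ and $q_2>1$ such that, in both cases and for every
$\sigma<\frac12$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\bmm\|_{L^\infty L^{2\gamma/(\gamma+1)}\cap L^2L^{q_1}}
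+\|\bK\|_{L^2L^1\cap L^1L^{q_2}}+\|P_\delta(\vr)\|_{L^\infty L^1}
+\|\pt w\|_{L^2H^\sigma}\le C,\\
\|\bF\|_{L^1L^1}\le C\sqrt\kappa .
\end{gathered}
\end{equation}

\begin{lemma}[Estimates at the interface]\label{lem:layer}
There is $\theta>0$ such that the following hold for both families.
\begin{enumerate}
\item For small $h$, $\int_0^T\!\int_{\{|s-w|<h\}}P_\delta(\vr)\le Ch^\theta$. In case
{\rm(G2)} the same bound holds for the layer $\{x_3<h\}$.
\item $\|w\|_{L^2H^{2+\theta}}\le C$.
\item Along a subsequence, $\pt w$ converges in $C([0,T];H^{-1})$, and strongly in
$L^2H^\sigma$ for $\sigma<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponent $\theta$ may decrease from line to line. By \eqref{eq:fourier},
$\|w-w_N\|_{L^\infty}\le c_0/N$ with a uniform $c_0$. For large $N$ let
$L_N=\{|s-w|\le12c_0/N\}$. The conjugate exponent $q_1'$ lies in $(4,6)$, so we can fix
$\sigma$ with $1-3/q_1'<\sigma<\frac12$. The embedding
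$H^{1-2/q_1'}(\Gamma)\subset L^{q_1'}(\Gamma)$ gives
\[
\|\pt w_N\|_{L^{q_1'}(L_N)}\le CN^{-1/q_1'}\|\pt w_N\|_{L^{q_1'}(\Gamma)}
\le CN^{1-3/q_1'-\sigma}\|\pt w\|_{H^\sigma},
\]
and likewise for $w_{2N}$. The exponent of $N$ is negative. With \eqref{eq:bounds},
\eqref{eq:fourier} and $|L_N|\le C/N$, H\"older's inequality yields
\begin{equation}\label{eq:key}
\int_0^T\!\!\int_{L_N}|\bmm|\big(|\pt w_N|+|\pt w_{2N}|\big)
+|\bK|\big(1+|\nabla w_N|\big)\le CN^{-\theta}.
\end{equation}
Since $\pt w\in C_wL^2$, the function $w_N$ is $C^1$ in time. All the test functions
below therefore belong to $\cT$.

(1) Let $\Theta$ be smooth, odd and nondecreasing, with $\Theta=0$ on $[0,2c_0]$,
$\Theta'=1$ on $[3c_0,10c_0]$ and $\Theta'=0$ on $[11c_0,\infty)$. Let
$\chi_0\in C_c^\infty(I)$ equal $1$ near $K$ and vanish for $s\ge\max K+\frac12$. We
test \eqref{eq:apmom} with
\[
\bphi=\chi_0(s)\,\Theta\big(N(s-w_N)\big)\,\bn .
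\]
This field is bounded and vanishes near $\Gamma^w\cup\Gamma_0$, so all the plate and
friction terms vanish. By \eqref{eq:div},
$\Div\bphi=N\Theta'(N(s-w_N))+O(1)$. Also
\[
|\pt\bphi|\le CN|\pt w_N|\one_{L_N},\qquad
|\nabla\bphi|\le C+CN(1+|\nabla w_N|)\one_{L_N}.
\]
From \eqref{eq:bounds} and \eqref{eq:key} we obtain
\[
N\int_0^T\!\!\int_{\{4c_0\le N|s-w|\le8c_0\}}P_\delta(\vr)\le C+CN^{1-\theta}.
\]
Divide by $N$ and sum over $N,2N,4N,\dots$. Since $P_\delta(\vr)$ is an integrable
function and $\Gamma^w$ is a null set, this proves the first bound. For the bottom use
$\Theta(Nx_3)\be_3$, cut off below $\Gamma^w$.

(2) Let $\chi\in C_c^\infty(-3c_0,3c_0)$ equal $1$ on $[-2c_0,2c_0]$. We test with
\begin{equation}\label{eq:vertical}
\bphi=\psi\,\chi\big(N(s-w_N)\big)\,\bn,
\end{equation}
where $\psi=w_{2N}-w_N$. Then $A=\psi$ and $B=0$, and the friction vanishes. By
\eqref{eq:fourier}, $N|\psi|+|\nabla\psi|\le C$. Hence $\bphi$ is supported in $L_N$,
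and
\[
|\bphi|\le\frac CN,\quad|\Div\bphi|\le C,\quad|\nabla\bphi|\le C(1+|\nabla w_N|),\quad
|\pt\bphi|\le C\big(|\pt w_N|+|\pt w_{2N}|\big).
\]
By (1), \eqref{eq:bounds} and \eqref{eq:key}, every term of \eqref{eq:apmom} other
than $\int_0^T\cP_\delta$ is $O(N^{-\theta})$. By orthogonality,
\[
\int_0^T\cP_\delta(w;\psi,0)=\int_0^T\big(\|\pt\psi\|^2-\|\Delta\psi\|^2\big)
-\frac{\nu_s+\delta}2\big[\|\nabla\psi\|^2\big]_0^T .
\]
Here $\int_0^T\|\pt\psi\|^2\le CN^{-2\sigma}$ and $\|\nabla\psi\|\le C/N$. Therefore
$\int_0^T\|\Delta(w_{2N}-w_N)\|^2\le CN^{-\theta}$, and (2) follows by dyadic
summation.

(3) Use \eqref{eq:vertical} with a fixed trigonometric polynomial $\psi(y)$. At every
time, $|\int_D\bmm\cdot\bphi|\le C_\psi N^{-(\gamma-1)/(2\gamma)}$. Hence
\eqref{eq:apmom} and \eqref{eq:bounds} give
\[
\Big|\int_\Gamma\big(\pt w(t)-\pt w(t')\big)\psi\Big|
\le C_\psi N^{-(\gamma-1)/(2\gamma)}+C_{\psi,N}\big(|t-t'|^{1/2}+\sqrt\kappa\big).
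\]
Since $N$ is arbitrary, the Arzel\`a--Ascoli argument and the bound in $L^\infty L^2$
give convergence in $C([0,T];H^{-1})$. Interpolation with \eqref{eq:bounds} completes
the proof.
\end{proof}

\subsection{Passage to the limit}\label{sec:passage}
Let $(\vr_k,\bu_k,w_k)$ be a sequence from (A) or (B), with $k$ now the sequence
index. We pass to subsequences freely, and a bar denotes a weak limit. In case (B)
the viscous term over $D\setminus\Omega^{w_k}$ is $O(\sqrt\delta)$ by
\eqref{eq:apenergy}, so it disappears in the limit. After discarding it, we replace
$\bu_k$ outside $\Omega^{w_k}$ by the extension of Lemma \ref{lem:trace}. This does not
affect the continuity equation, because $\vr_k=0$ there. In both cases
$\bu_k\rightharpoonup\bu$ in $L^2W^{1,q}(D)$ for $q<2$.

\subsubsection{The plate and the boundary terms}
We have $w_k\to w$ in $C([0,T];H^s)$ for $s<2$, so $\nabla w_k\to\nabla w$ in
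$L^\infty L^p$ for all $p<\infty$. By Lemma \ref{lem:layer} and interpolation,
$\pt w_k$ and $\nabla^2w_k$ converge strongly in $L^2H^\sigma\subset L^2L^r$ for some
$\sigma>0$ and $r>2$. By \eqref{eq:Pbound}, the undamped part of $\cP$ converges in
$L^1(0,T)$. Also $\Lambda_{w_k}\bphi\to\Lambda_w\bphi$ strongly in
$L^2H^1\cap L^\infty L^2$. This gives the convergence of the damping term and of the
plate terms at the endpoints. In case (B) the part of the damping term with the
factor $\delta$ is $O(\sqrt\delta)$.

By Lemma \ref{lem:trace} and \eqref{eq:twotraces},
$\bu_k|_{w_k}\rightharpoonup\bu|_w$ in $L^2H^\sigma$, so the friction terms converge.
Since $\|\Lambda_{w_k}\bu_k-\pt w_k\|_{L^2L^2}\le C\sqrt\kappa$, we get
$\Lambda_w\bu=\pt w$.

\subsubsection{The convective term}
The continuity equation gives $\vr_k\to\vr$ in $C_wL^\gamma$. Fix $t_0$ and
$\bphi\in C_c^\infty(D\setminus\Gamma^{w(t_0)})$. For $t,t'$ near $t_0$ and large $k$,
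\eqref{eq:apmom} bounds the increment of $\int_D\bmm_k\cdot\bphi$ by
$C(|t-t'|^{1/2}+\sqrt\kappa)$. Such fields are dense in
$L^{2\gamma/(\gamma-1)}(D)$, so $\bmm_k$ converges in $C_wL^{2\gamma/(\gamma+1)}$. Since
$2\gamma/(\gamma+1)>\frac65$, this space and $L^\gamma$ embed compactly into
$W^{-1,q'}$ for $q<2$ close to $2$. Hence $\bmm_k\to\vr\bu$, and
$\vr_k\bu_k\otimes\bu_k\rightharpoonup\vr\bu\otimes\bu$ in $L^1$. In particular
$(\vr,\bu)$ solves the continuity equation in $D$.

\subsubsection{Vacuum outside the fluid domain}
In case (B) it is clear that $\vr=0$ outside $\Omega^w$. In case (A) we argue as in
\cite{FKNNS,KMN}. Let $f_N=\min\{1,N(s-w)_+\}$ in $\cN$, extended by $0$ on the inner
side and by $1$ on the outer side. It is an admissible test function, because
$\vr\in L^\infty L^4$ and $\bu\in L^2H^1(D)$. Since $\pt w=\Lambda_w\bu$,
\[
|\pt f_N+\bu\cdot\nabla f_N|\le C\one_{\{0<s-w<1/N\}}(1+|\nabla w|)
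\frac{|(u',u^3)-(u',u^3)|_w|}{s-w}.
\]
The quotient is in $L^2L^2$ by Hardy's inequality in $s$, and
$\vr(1+|\nabla w|)\in L^\infty L^2$. By dominated convergence,
$[\int_D\vr f_N]_0^t\to0$. The initial density vanishes outside
$\Omega^{w_{0,\delta}}$, so $\vr(t)=0$ outside $\Omega^{w(t)}$.

\subsubsection{The pressure and compactness of the density}
On a compact subset of $(0,T)\times D$ that avoids the limit interface, and for large
$k$, the pair $(\vr_k,\bu_k)$ solves the usual approximate Navier--Stokes system with
constant viscosities and no surface force. Inside $Q^w$, and also outside it in case
(A), the velocities are bounded in $L^2H^1_{\rm loc}$. In these regions we use two
local results of the Lions--Feireisl theory. Both come from test functions
$\chi\nabla\Delta^{-1}[\chi b(\vr_k)]$ with $\chi$ compactly supported; see
\cite[Chapters 5--7]{Fei}, and \cite{BS} for moving domains.
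\begin{itemize}
\item[(P1)] $P_\delta(\vr_k)\vr_k^{\vartheta}$ is bounded in $L^1_{\rm loc}$, with
$\vartheta=1$ in case (A) and some $\vartheta>0$ in case (B).
\item[(P2)] For $\chi\in C_c^\infty(Q^w)$,
\[
\lim_k\iint\chi\big(P_\delta(\vr_k)-(2\mu+\lambda)\Div\bu_k\big)b(\vr_k)
=\iint\chi\big(\ol P-(2\mu+\lambda)\Div\bu\big)\ol{b(\vr)},
\]
where $\ol P$ is the weak limit of $P_\delta(\vr_k)$. In case (A), $b(\vr)=\vr$. In
case (B), $b=T_j$ is the usual smooth concave truncation, with $T_j(\vr)=\vr$ for
$\vr\le j$ and $T_j(\vr)=2j$ for $\vr\ge3j$.
\end{itemize}
By (P1), Lemma \ref{lem:layer}(1) and the bound in $L^\infty L^1$, the pressures are
equi-integrable on the support of every test function in \eqref{eq:apmom}. In case
(B) the same facts give $\delta\vr_k^\beta\to0$ in $L^1$. It remains to prove that
$\vr_k\to\vr$ a.e. In case (G2), renormalization up to $\partial D$ is obtained by
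reflection across the flat boundary.

In case (A) the limit is a renormalized solution by \cite{DL}, since $\vr\in L^2L^2$
and $\bu\in L^2H^1$. Comparing the balances for $\vr_k\log\vr_k$ and $\vr\log\vr$
gives
\[
\int_D\big(\ol{\vr\log\vr}-\vr\log\vr\big)(t)\le
\int_0^t\!\!\int_D\big(\vr\Div\bu-\ol{\vr\Div\bu}\big).
\]
In $Q^w$ the last integrand is nonpositive, by (P2) and the monotonicity of
$P_\delta$. Outside $Q^w$ it vanishes, because there $\vr_k\to0$ in $L^2$. Strict
convexity gives $\vr_k\to\vr$ in $L^1$.

In case (B) choose $q<2$ with $q'<\gamma+1$. Monotonicity and convexity of the
pressure, concavity of $T_j$, and (P2) give, as in \cite[Chapter 6]{Fei},
\begin{align*}
\limsup_k\|T_j(\vr_k)-T_j(\vr)\|_{L^{\gamma+1}}^{\gamma+1}
&\le\iint\big(\ol{\vr^\gamma T_j(\vr)}-\ol{\vr^\gamma}\,\ol{T_j(\vr)}\big)\\
&\le C\sup_k\|\Div\bu_k\|_{L^q}\,\limsup_k\|T_j(\vr_k)-T_j(\vr)\|_{L^{q'}},
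\end{align*}
with norms over $(0,T)\times D$. The left-hand side is thus bounded uniformly in $j$.
We now apply \cite[Lemma 3.8]{FN}: a weak limit of renormalized solutions is
renormalized if the velocities converge weakly in $L^qW^{1,q}$ and such a uniform
bound holds with an exponent larger than $q'$. Let
$\ell_j(\vr)=\vr\int_1^\vr T_j(z)z^{-2}\,dz$. By (P2),
$\ol{T_j(\vr)\Div\bu}\ge\ol{T_j(\vr)}\Div\bu$, so
\[
\int_D\big(\ol{\ell_j(\vr)}-\ell_j(\vr)\big)(t)
\le\int_0^t\!\!\int_D\big(T_j(\vr)-\ol{T_j(\vr)}\big)\Div\bu .
\]
As $j\to\infty$, the factor $T_j(\vr)-\ol{T_j(\vr)}$ tends to zero in $L^1$ and stays
bounded in $L^{\gamma+1}$. It therefore tends to zero in $L^{q'}$. Hence
$\ol{\vr\log\vr}=\vr\log\vr$, and $\vr_k\to\vr$ in $L^1$.

\subsubsection{Proof of Theorem \ref{thm:weak}}
We can now pass to the limit in \eqref{eq:apmom} for every $t$. Since $\vr_k(t)$,
$\bmm_k(t)$, $\pt w_k(t)$ and $\Delta w_k(t)$ converge weakly for every $t$, the energy
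inequality passes to the limit by convexity. In case (A) this proves the properties
listed in (B). In case (B) it gives a weak solution on $[0,T]$. Indeed, the term with
$\vb^\gamma$ equals $-\vb^\gamma\int_{\Omega^w}\Div\bphi$ by \eqref{eq:gauss}, and any
$\bphi\in\cT$ can be cut off near $\partial D\setminus\Gamma_0$.

The values at time $T$ again satisfy \eqref{eq:data}, and $\hat E(T)\le\hat E(0)$. We
restart the construction and concatenate the solutions. The $i$-th step has length
$cd_i^2$, with the same $c$. If these lengths have a finite sum $T_*$, then
$d_i\to0$, and \eqref{eq:holder} gives the last assertion.\qed

\section{Relative Energy and Singular Limits}\label{sec:limit}

From now on $\vb>0$, and only $\gamma>1$ is required.

\subsection{Target system}
The Euler--plate system is
\begin{equation}\label{eq:euler}
\begin{gathered}
\vb(\pt\bv+\bv\cdot\nabla\bv)+\nabla\Pi=0,\qquad\Div\bv=0\qquad\text{in }Q^\eta,\\
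\cL\eta:=\pt^2\eta+\Delta^2\eta-\nu_s\Delta\pt\eta=(J\Pi)|_\eta,\qquad
\Lambda_\eta\bv=\pt\eta\qquad\text{on }\Gamma,
\end{gathered}
\end{equation}
with $\bv\cdot\be_3=0$ on $\Gamma_0$. We fix a solution on $[0,T]$ that is $C^4$ in
space and time up to the boundary, with $\eta$ taking values in $I$. We also fix a
Lipschitz extension of $\bv$ to $[0,T]\times\cM$. For a weak solution of
\eqref{eq:FSI} put $\zeta=w-\eta$ and
\[
\cE=\int_{\Omega^w}\Big(\frac12\vr|\bu-\bv|^2+H_\eps(\vr)\Big)
+\frac12\big(\|\pt\zeta\|^2+\|\Delta\zeta\|^2+\|\zeta\|^2\big).
\]
Here $\vr|\bu-\bv|^2$ means $|\bmm-\vr\bv|^2/\vr$, which is defined at every time.

\begin{theorem}\label{thm:full}
Let $\gamma>1$ and $\nu_s\ge0$, in either geometry. There are $c,C>0$, depending on
$T$, the limit solution, the geometry and the fixed coefficients, but not on $\eps$ or
$\nu$, with the following property. If
\[
\fb:=\cE(0)+\eps^2+\nu^{3/2}\le c,
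\]
then every weak solution of \eqref{eq:FSI} on $[0,T']$, $T'\le T$, satisfies
\[
\sup_{0\le t\le T'}\cE(t)+\nu_s\int_0^{T'}\|\nabla\pt\zeta\|^2\le C\fb .
\]
If $\gamma>\frac32$, the solutions of Theorem \ref{thm:weak} with $\fb\le c$ have
$T_*>T$.
\end{theorem}

\begin{remark}\label{rem:ext}
Two Lipschitz extensions of $\bv$ differ on $\Omega^w$ by at most
$C\|\zeta\|_{L^\infty}\le C\cE^{1/2}$. The choice of extension therefore affects only
the constants. For the same reason, the estimate also holds for the transported
velocity used in \cite{LMN}. The term $\int H_\eps(\vr)$ controls the square of the
$L^{\min\{\gamma,2\}}$ norm of $(\vr-\vb)/\eps$.
\end{remark}

\subsection{Uniform bounds}
Let $h>0$ be small. It will be chosen at the end, and all constants are independent
of $h$, $\eps$ and $\nu$. Assume that $\|\zeta(0)\|_{L^\infty}<h$, and let $T_h\le T'$
be the largest time such that
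\begin{equation}\label{eq:boot}
\|\zeta(t)\|_{L^\infty}\le h\qquad\text{for }0\le t\le T_h .
\end{equation}
Until the choice of $h$ we work on $[0,T_h]$. There $w$ stays in a fixed compact
subset of $I$. Since $\fb\le1$, \eqref{eq:energy} gives $E(t)\le C$, and hence
$\|w\|_{H^2}\le C$. The elementary inequalities
\[
|\vr-\vb|\le C\big(\eps H_\eps(\vr)^{1/2}+\eps^2H_\eps(\vr)\big),\qquad
(1+\vr)\one_{\{\vr\notin[\vb/2,2\vb]\}}\le C\eps^2H_\eps(\vr)
\]
imply, with $\mathsf H=\int_{\Omega^w}H_\eps(\vr)\le C$ and for measurable
$U\subset\Omega^w$,
\begin{equation}\label{eq:density}
\|\vr-\vb\|_{L^1(\Omega^w)}\le C\eps\mathsf H^{1/2},\qquad
|\Omega^w\cap\{\vr<\vb/2\}|\le C\eps^2\mathsf H,\qquad
\int_U\vr\le C(|U|+\eps^2).
\end{equation}

\subsection{Construction of the test function}
Near the limit interface we use the coordinates $(t,y,r)$, where $r=s-\eta(t,y)$, and
we set $\varphi^r=\varphi^3-\varphi'\cdot\nabla\eta$. With derivatives in $t$ and $y$
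taken at fixed $r$,
\begin{equation}\label{eq:coords}
\begin{gathered}
J\Div\bphi=\Div_y(J\varphi')+\partial_r(J\varphi^r),\\
\text{and the material derivative along }\bphi\text{ is }\
\pt+\varphi'\cdot\nabla_y+(\varphi^r-\pt\eta)\partial_r .
\end{gathered}
\end{equation}
The kinematic condition reads $v^r=\pt\eta$ at $r=0$. Extend $v'$ and $\Pi$ as $C^4$
functions to small $r>0$, and define $v^r$ there by integrating $\Div\bv=0$ in $r$.
This gives a solenoidal extension of class $C^3$. By Remark \ref{rem:ext} we may use
it in $\cE$.

Let $B(t,y)=v'(t,y,0)$. Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on
$(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. We define $\bV=\bv+\bW$, where $\bW=0$
in the part of the fluid below $r=-2h$ and, for $|r|\le2h$,
\begin{equation}\label{eq:W}
W'=\chi(r/h)(B-v'),\qquad W^r=-\frac1J\int_{-2h}^r\Div_y(JW')\,dr' .
\end{equation}
After a cut-off above $r=\frac32h$, the field $\bV$ belongs to $\cT$. By
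\eqref{eq:boot}, $\Omega^w$ lies below $r=h$. Let $L=\Omega^w\cap\{r>-2h\}$.

\begin{lemma}\label{lem:V}
On $\Omega^w$ we have $\Div\bV=0$ and $|\bV|+|\nabla\bV|\le C$. The residual
$\bR=\pt\bV+\bV\cdot\nabla\bV+\nabla\Pi/\vb$ satisfies
\begin{equation}\label{eq:residual}
|\bW|+|\bR|\le Ch\one_L,\qquad\int_{\Omega^w}\vr\big(|\bW|^2+|\bR|^2\big)\le C(h^3+\eps^2).
\end{equation}
Moreover, $V'|_w=B$. Put $A=V^3|_w$, $a=A-\pt\eta-B\cdot\nabla\eta$ and
$\xi=a-B\cdot\nabla\zeta$. Then $\Lambda_w\bV=\pt\eta+\xi$, and
\begin{equation}\label{eq:abounds}
\begin{gathered}
\|a\|_{H^2}+\|\pt a\|+\|\xi\|_{H^1}\le C\big(\|\zeta\|_{H^2}+\|\pt\zeta\|+h^2\big),\\
\|\xi\|\le C\big(\|\zeta\|_{H^1}+h^2\big).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coords} and \eqref{eq:W}, $\Div\bW=0$. Since $B-v'$ vanishes at $r=0$,
the function $W'$ and its $(t,y)$-derivatives up to order three are $O(h)$. Its
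fourth-order $(t,y)$-derivatives and $\partial_rW'$ are $O(1)$. Hence $W^r$ and its
$(t,y)$-derivatives up to order two are $O(h^2)$, while its third-order
$(t,y)$-derivatives and $\partial_rW^r$ are $O(h)$. In particular $|\nabla\bV|\le C$.

In $L$ we have $V^r-\pt\eta=O(h)$, so by \eqref{eq:coords} the material derivative of
$\bW$ along $\bV$ is $O(h)$. The residual of the extended $\bv$ is Lipschitz and
vanishes for $r\le0$, so it is $O(h)$ too. The remaining part of $\bR$ is
$\bW\cdot\nabla\bv$. This proves the first bound in \eqref{eq:residual}, and the
second follows from \eqref{eq:density}.

For $|r|\le h$ we have $V'=B$. In this strip
\[
V^3=B\cdot\nabla\eta+\frac1J\Big(J|_{r=0}(\pt\eta+e)-\int_0^r\Div_y(JB)\,dr'\Big),
\qquad e:=W^r|_{r=0}.
\]
The right-hand side defines a function $\mathcal A(t,y,s)$ that is bounded in $C^3$
on a strip of fixed width, and $\|e\|_{C^2}\le Ch^2$. Thus
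\[
a=\mathcal A(\cdot,w)-\mathcal A(\cdot,\eta)+e
=\zeta\int_0^1\partial_s\mathcal A(\cdot,\eta+\tau\zeta)\,d\tau+e .
\]
The last integral is bounded in the algebra $H^2(\Gamma)$, which gives the bounds
for $\|a\|_{H^2}$ and for $\xi$. The bound for $\pt a$ follows by differentiating
the first expression. Finally,
$\Lambda_w\bV=A-B\cdot\nabla w=\pt\eta+\xi$.
\end{proof}

\subsection{Relative energy inequality}
Put $\bz=\bu-\bV$, and let $\cG$ be $\cE$ with $\bV$ in place of $\bv$. By
\eqref{eq:residual} and the energy bound,
\begin{equation}\label{eq:equiv}
\cE\le2\cG+C(h^3+\eps^2),\qquad\cG\le2\cE+C(h^3+\eps^2),\qquad\cG\le C .
\end{equation}
Define
\[
\cJ(w;A,B)(t)=\Big[\frac12\|\pt w\|^2+\frac12\|\Delta w\|^2
-\int_\Gamma\pt w\,(A-B\cdot\nabla w)\Big]_0^t
+\int_0^t\big(\nu_s\|\nabla\pt w\|^2+\cP(w;A,B)\big).
\]

\begin{proposition}\label{prop:REI}
For $t\le T_h$,
\begin{equation}\label{eq:REI}
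\Big[\int_{\Omega^w}\frac12\vr|\bz|^2+H_\eps(\vr)\Big]_0^t+\cJ(\zeta;a,B)(t)
+\nu\int_0^t\fa_w(\bz,\bz)\le\int_0^t(\cR_1+\cR_2+\cR_3),
\end{equation}
where
\begin{gather*}
\cR_1=-\int_{\Omega^w}\vr\bz\cdot(\bz\cdot\nabla\bV+\bR),\qquad
\cR_3=-\nu\fa_w(\bV,\bz),\\
\cR_2=\frac1\vb\int_{\Omega^w}\vr\bz\cdot\nabla\Pi
-\int_\Gamma(J\Pi)|_\eta(\pt\zeta-\xi).
\end{gather*}
\end{proposition}

\begin{proof}
From \eqref{eq:energy} subtract \eqref{eq:mom} with $\bphi=\bV$, and add
\eqref{eq:cont} with $b(\vr)=\vr$ and $f=\frac12|\bV|^2$. The pressure term vanishes
because $\Div\bV=0$. We obtain
\[
\Big[\int_{\Omega^w}\frac12\vr|\bz|^2+H_\eps(\vr)\Big]_0^t+\cJ(w;A,B)(t)
+\nu\int_0^t\fa_w(\bu,\bz)
\le-\int_0^t\!\!\int_{\Omega^w}\vr\bz\cdot(\pt\bV+\bu\cdot\nabla\bV).
\]
Here $\pt\bV+\bu\cdot\nabla\bV=\bz\cdot\nabla\bV+\bR-\nabla\Pi/\vb$. Since
$\cL\eta=(J\Pi)|_\eta$, it remains to show that
\begin{equation}\label{eq:plateid}
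\cJ(w;A,B)(t)=\cJ(\zeta;a,B)(t)+\int_0^t\!\!\int_\Gamma\cL\eta\,(\pt\zeta-\xi).
\end{equation}
Keep $A,a\in L^\infty H^2\cap W^{1,\infty}L^2$ and $B\in C^4$ fixed, and regard
\eqref{eq:plateid} as an identity in $w$, with $\zeta=w-\eta$ and
$\xi=a-B\cdot\nabla\zeta$. If $w$ is smooth, \eqref{eq:classical} gives
\[
\cJ(w;A,B)=\int_0^t\!\!\int_\Gamma\cL w\,(\pt w-A+B\cdot\nabla w),\qquad
\cJ(\zeta;a,B)=\int_0^t\!\!\int_\Gamma\cL\zeta\,(\pt\zeta-\xi).
\]
As $\pt w-A+B\cdot\nabla w=\pt\zeta-\xi$, the identity holds for smooth $w$. It
contains no second time derivative of $w$, so by approximation it holds for the
Fourier truncations $w_N$, which are $C^1$ in time. Now
$(w_N,\pt w_N)(t)\to(w,\pt w)(t)$ boundedly in $H^2\times L^2$ for every $t$. If
$\nu_s>0$, also $\pt w_N\to\pt w$ in $L^2H^1$. Because $B\in C^2$, every term of
\eqref{eq:plateid} is continuous under this convergence.
\end{proof}

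\subsection{Proof of Theorem \ref{thm:full}}
We estimate the terms of \eqref{eq:REI} in turn.

\subsubsection{The plate and the convective term}
The field $B$ is bounded in $C^2$ and does not depend on $w$. By \eqref{eq:abounds},
\[
|\cP(\zeta;a,B)|\le\frac{\nu_s}2\|\nabla\pt\zeta\|^2+C(\cG+h^4).
\]
By \eqref{eq:abounds} and interpolation,
\[
\Big|\int_\Gamma\pt\zeta\,\xi\Big|\le\frac14\|\pt\zeta\|^2+\frac14\|\Delta\zeta\|^2
+C(\|\zeta\|^2+h^4).
\]
Also $\|\zeta(t)\|^2\le2\cG(0)+2\int_0^t\cG$. Together these give
\begin{equation}\label{eq:est0}
\begin{aligned}
\cJ(\zeta;a,B)(t)\ge{}&\frac14\big(\|\pt\zeta\|^2+\|\Delta\zeta\|^2+\|\zeta\|^2\big)(t)
+\frac{\nu_s}2\int_0^t\|\nabla\pt\zeta\|^2\\
&-C\Big(\cG(0)+h^4+\int_0^t\cG\Big).
\end{aligned}
\end{equation}
Lemma \ref{lem:V} gives
\begin{equation}\label{eq:est1}
|\cR_1|\le C(\cG+h^3+\eps^2).
\end{equation}

\subsubsection{The pressure}
We use \eqref{eq:cont} with $f=\Pi$, and \eqref{eq:gauss} with $f=\Pi$ and
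$\bphi=\Pi\bV$. Since $\pt w-\Lambda_w\bV=\pt\zeta-\xi$,
\begin{align*}
\int_0^t\!\!\int_{\Omega^w}\vr\bz\cdot\nabla\Pi
={}&\Big[\int_{\Omega^w}(\vr-\vb)\Pi\Big]_0^t
-\int_0^t\!\!\int_{\Omega^w}(\vr-\vb)(\pt\Pi+\bV\cdot\nabla\Pi)\\
&+\vb\int_0^t\!\!\int_\Gamma(J\Pi)|_w(\pt\zeta-\xi).
\end{align*}
Now $|(J\Pi)|_w-(J\Pi)|_\eta|\le C|\zeta|$. By \eqref{eq:density},
\eqref{eq:abounds} and Young's inequality,
\begin{equation}\label{eq:est2}
\int_0^t\cR_2\le\frac12\mathsf H(t)+C\Big(\cG(0)+\eps^2+h^4+\int_0^t\cG\Big).
\end{equation}

\subsubsection{Viscosity and friction}
Let $|\bz|_*^2=\fa_w(\bz,\bz)+\int_{\Omega^w}\vr|\bz|^2$. For small $\eps$,
\eqref{eq:density} allows us to use Lemma \ref{lem:korn} with
$\varsigma=\min\{\vr,\vb\}$. We apply it in $\Omega^w$ and in the smooth domain
$\Omega^{\eta-h}\subset\Omega^w$. With Lemma \ref{lem:trace} this gives
\begin{equation}\label{eq:star}
\|\bz\|_{W^{1,12/7}(\Omega^w)}+\|\bz\|_{L^2(\Omega^w)}+\|\bz|_w\|
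+\|\bz\|_{H^1(\Omega^{\eta-h})}\le C|\bz|_* .
\end{equation}
Put $\ell=h+\sqrt\nu$. Let $U$ be the set of points of $\Omega^w$ with $r>-3\ell$ or,
in case (G2), with $x_3<3\ell$. Then $|U|\le C\ell$. Take a cut-off $\chi_\ell$ that
equals $1$ outside $U$, vanishes for $r\ge-2\ell$ and near $\Gamma_0$, and satisfies
$|\nabla\chi_\ell|\le C/\ell$. On its support $\bV=\bv$, so
\[
\int_{\Omega^w}\bS(\nabla\bV):\nabla\bz
=\int_{\Omega^w}(1-\chi_\ell)\bS(\nabla\bV):\nabla\bz
-\int_{\Omega^w}\Div\big(\chi_\ell\bS(\nabla\bv)\big)\cdot\bz .
\]
The friction on $\Gamma^w$ is bounded by
\[
C\int_\Gamma(1+|\nabla\zeta|^3)\big|\bz|_w\big|
\le C\|\bz|_w\|_{L^1(\Gamma)}+C\cG^{1/2}|\bz|_*,
\]
where we used \eqref{eq:star} and $\|\nabla\zeta\|_{L^6}^3\le C\cG^{3/2}\le C\cG^{1/2}$.
Integration along normal segments of length $\ell$ bounds the $L^1$ norms of the
traces of $\bz$ on $\Gamma^w$ and $\Gamma_0$ by $C\int_U(|\nabla\bz|+|\bz|/\ell)$.
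Therefore
\[
|\fa_w(\bV,\bz)|\le C\int_U|\nabla\bz|+C\int_{\Omega^w}(1+\ell^{-1}\one_U)|\bz|
+C\cG^{1/2}|\bz|_* .
\]
In the first integral we split $U$ into its part in $\Omega^{\eta-h}$ and the rest,
which has measure at most $Ch$. In the second we split according to whether
$\vr\ge\vb/2$. By \eqref{eq:star} and \eqref{eq:density},
\begin{align*}
\int_U|\nabla\bz|&\le C\big(\ell^{1/2}+h^{5/12}\big)|\bz|_*,\\
\int_{\Omega^w}(1+\ell^{-1}\one_U)|\bz|
&\le C\ell^{-1/2}\cG^{1/2}+C\eps\ell^{-1}\cG^{1/2}|\bz|_* .
\end{align*}
Young's inequality now gives
\[
|\cR_3|\le\frac\nu2|\bz|_*^2
+C\Big(\nu\ell+\nu h^{5/6}+\frac{\nu^2}\ell+\Big(1+\frac{\eps^2\nu}{\ell^2}\Big)\cG\Big).
\]
Since $\ell\ge\sqrt\nu$ and $\nu h\le\nu h^{5/6}\le\nu^{3/2}+h^{5/2}$, we conclude that
\begin{equation}\label{eq:est3}
|\cR_3|\le\frac\nu2\fa_w(\bz,\bz)+C\big(\cG+\nu^{3/2}+h^{5/2}\big).
\end{equation}

\subsubsection{Choice of the layer}
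Insert \eqref{eq:est0}, \eqref{eq:est1}, \eqref{eq:est2} and \eqref{eq:est3} into
\eqref{eq:REI}. Gronwall's lemma and \eqref{eq:equiv} give, for $t\le T_h$,
\begin{equation}\label{eq:final}
\|\zeta(t)\|_{L^\infty}^2+\cE(t)+\nu_s\int_0^t\|\nabla\pt\zeta\|^2
\le C_1\big(\fb+h^{5/2}\big).
\end{equation}
The constant $C_1$ does not depend on $h$. We take it large enough that also
$\|\zeta(0)\|_{L^\infty}^2\le C_1\cE(0)$.

Now choose $h^2=4C_1\fb$. Then $\|\zeta(0)\|_{L^\infty}\le h/2$. If $c$ is small, then
$h$ is as small as was required above, and $h^{5/2}\le\fb$. So \eqref{eq:final} gives
$\|\zeta\|_{L^\infty}^2\le h^2/2$ on $[0,T_h]$. Since $\zeta$ is continuous, $T_h=T'$,
and \eqref{eq:final} is the asserted estimate.

For a solution from Theorem \ref{thm:weak}, this shows that $w$ stays in a fixed
compact subset of $I$ on $[0,T]\cap[0,T_*)$. Hence $T_*>T$.\qed

\subsection{Optimality of the rate}
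The next proposition completes the proof of Theorem \ref{thm:limit}.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Suppose that $\nabla\Pi\not\equiv0$ in $Q^\eta$. Then every family of weak
solutions on $[0,T]$ with $\fb\to0$ satisfies
$\liminf\eps^{-2}\sup_t\cE(t)>0$.
\item In geometry {\rm(G2)} there is a smooth solution of \eqref{eq:euler} such that,
for all $\eps$ and all small $\nu$, some weak solution has $\cE(0)=0$ and
$\sup_t\cE(t)\ge c\nu^{3/2}$, with $c>0$ independent of $\eps$ and $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $\bphi\in C_c^\infty(Q^\eta)$ with $\iint\Pi\Div\bphi\ne0$. By Theorem
\ref{thm:full}, $\sup_t\cE\to0$, so eventually $\bphi$ is supported in $Q^w$. On its
support, $\vr\bu\to\vb\bv$ and $\vr\bu\otimes\bu\to\vb\bv\otimes\bv$ in $L^1$. By
\eqref{eq:energy}, $\nu\bS(\nabla\bu)\to0$ in $L^2$. Then \eqref{eq:mom} and
\eqref{eq:euler} give
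\[
\iint p_\eps(\vr)\Div\bphi\to\iint\Pi\Div\bphi\ne0 .
\]
On the other hand,
$p_\eps=(\gamma-1)H_\eps+\gamma\vb^{\gamma-1}(\vr-\vb)/\eps^2$. By \eqref{eq:density},
$\|p_\eps(\vr)\|_{L^1}\le C\eps^{-1}\cE^{1/2}$, and (1) follows.

(2) Take $\bv=x_3\be_1$, $\Pi=0$ and $\eta=0$. Let $u(t,x_3)$ solve
\[
\vb\,\pt u=\nu\mu\,\partial_3^2u,\qquad u(0,x_3)=x_3,\qquad
(\mu\partial_3u-\alpha_0u)|_{x_3=0}=(\mu\partial_3u+\alpha u)|_{x_3=1}=0 .
\]
Then $(\vb,u\be_1,0)$ is a weak solution of \eqref{eq:FSI}, and $\cE(0)=0$. Put
$Z=u-x_3$. Choose $f\in C_c^\infty([0,\sqrt\nu))$ with $f(0)=1$,
$\mu f'(0)=\alpha_0$ and $\|f\|_{L^2}+\nu\|f''\|_{L^2}\le C\nu^{1/4}$; such an $f$ is
obtained by rescaling. Two integrations by parts give
\[
\vb\int_0^1Z(T)f=\nu\mu T+\nu\mu\int_0^T\!\!\int_0^1Zf'' .
\]
Hence $\nu\mu T\le C\nu^{1/4}\sup_t\|Z(t)\|_{L^2}$, which proves (2).
\end{proof}

Part (1) applies in particular when $\cE(0)=0$ and $\nu^{3/2}=o(\eps^2)$. An example
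with $\nabla\Pi\not\equiv0$ is a steady circular vortex in the $(x_1,x_3)$-plane,
supported inside the slab, with $\eta=0$.

\appendix
\section{Proof of Lemma \ref{lem:korn}}\label{app:korn}

We follow the method of Kondratiev--Oleinik \cite{KO}. Three facts about $\bD$ in
dimension three are used; see \cite{Dain,Res}. Its kernel consists of polynomial
fields of degree at most two. Every third derivative of $\bz$ is a constant linear
combination of second derivatives of $\bD\bz$. On a smooth bounded domain, the $H^1$
distance from $\bz$ to the kernel is at most $C\|\bD\bz\|_{L^2}$.

Fix $s_1<s_2<s_3<\min K$ in $I$. Choose $\bk$ in the kernel with
$\|\bz-\bk\|_{H^1(\Omega^{s_3})}\le Cd_0$, where $d_0=\|\bD\bz\|_{L^2(\Omega^w)}$.
Regard $\Omega^w$ as a subset of a fixed flat torus. On this torus let $\bz_1$ be the
solution with mean zero of the elliptic system
\[
\Div\bD\bz_1=\Div(\one_{\Omega^w}\bD\bz).
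\]
Then $\|\bz_1\|_{H^1}\le Cd_0$. The field $\bz_2=\bz-\bk-\bz_1$ solves the homogeneous
system in $\Omega^w$, so the entries of $\bD\bz_2$ are biharmonic. Let
$d_w=\dist(\cdot,\partial\Omega^w)$. Interior estimates on Whitney cubes give
\[
\|d_w^2\nabla^3\bz_2\|_{L^2(\Omega^w)}\le C\|d_w^2\nabla^2\bD\bz_2\|_{L^2(\Omega^w)}
\le Cd_0,\qquad\|\bz_2\|_{H^2(\{s_1<s<s_2\})}\le Cd_0 .
\]
The function $w$ is H\"older continuous with every exponent below one. For any
$\tau>0$ we therefore have $d_w\ge c(w-s)^{1+\tau}$ on $\{s_1<s<w\}$. For $b\ge0$,
Hardy's inequality on each line $y=\text{const}$ reads
\[
\int_{s_1}^w(w-s)^{2b}|f|^2\,ds\le C\int_{s_1}^w(w-s)^{2b+2}|\partial_sf|^2\,ds
+C\int_{s_1}^{s_2}|f|^2\,ds .
\]
Apply it to $\nabla^2\bz_2$ with $b=1+2\tau$, and then to $\nabla\bz_2$ with $b=2\tau$.
This gives
\[
\|(w-s)^{2\tau}\nabla\bz_2\|_{L^2(\{s_1<s<w\})}\le Cd_0 .
\]
If $2\tau<\frac1q-\frac12$, H\"older's inequality bounds $\nabla\bz_2$ in $L^q$, and
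integration in $s$ bounds $\bz_2$. Thus $\|\bz-\bk\|_{W^{1,q}(\Omega^w)}\le Cd_0$. If
$w$ is Lipschitz, we may take $\tau=0$ and $q=2$.

It remains to estimate $\bk$. Fix a norm $|\cdot|_{\rm ker}$ on the kernel. The zero
set of a nonzero polynomial has measure zero. By compactness, the measure of
$\Omega^w\cap\{|\bk|<\epsilon|\bk|_{\rm ker}\}$ tends to zero with $\epsilon$,
uniformly in $\bk\ne0$. By the bound for $\varsigma$ in $L^{3/2}$, for some fixed
$\epsilon$ the integral of $\varsigma$ over this set is at most $1/(2M)$. Hence
\[
|\bk|_{\rm ker}\le C\int_{\Omega^w}\varsigma|\bk|
\le C\int_{\Omega^w}\varsigma|\bz|+CM\|\bz-\bk\|_{L^3(\Omega^w)} .
\]
The last norm is at most $Cd_0$ by Lemma \ref{lem:trace}.\qed

\end{document}
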